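\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bj}{\bar{j}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A product formula for the Laplacian on $p$-forms]
{A product formula for the Laplacian on $p$-forms on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 58J50; Secondary 43A80}
\keywords{Heisenberg group, Hodge Laplacian, Novikov-Shubin invariants}

\begin{abstract}
The Novikov-Shubin invariants of the Heisenberg group $H^{2n+1}$ are governed
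by the operators $\triangle_{p,n}(k)$ which the Laplacian on $p$-forms induces
in the infinite-dimensional irreducible representations. Schubert listed their
eigenvalues in 1998.

We give a short, self-contained proof of his theorem. The exterior derivative
factors through horizontal forms, and this replaces the Laplacian by a product
$(k+D^*D)(k+DD^*)$. The two factors act by $2\times 2$ matrices, all of which
come from one subtraction rule. The proof also removes some superfluous values
from the list when $p=n$.
\end{abstract}

\maketitle

\section{Introduction}

Novikov-Shubin invariants measure how quickly heat dissipates on the $L^2$
forms of an infinite covering of a compact manifold \cite{gs}. On the
Heisenberg group $H^{2n+1}$, the Plancherel theorem breaks the Laplacian on
$p$-forms into operators $\triangle_{p,n}(k)$, one for each real $k\neq0$.
Schubert \cite[Theorem 7.1]{schubert} found all their eigenvalues, and used
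them to evaluate the invariants.

The purpose of this paper is to give a short proof of that result, which
appears below as Theorem \ref{T:main}. It lists the eigenvalues for $p\le n$
and $k>0$, to which all other cases reduce, and shows that the smallest is
$k^2+(n-p)k$, with multiplicity $\binom np$. We prove both that the list is
complete and that each entry occurs. The second statement requires a small
correction to the original list when $p=n$ (Remark \ref{R:middle}). In
Corollary \ref{C:NS} we recover the invariants,
\[
\alpha_p(H^{2n+1})=
\begin{cases} n+1, & p\neq n,\,n+1,\\ \tfrac12(n+1), & p=n,\,n+1,\end{cases}
\]
for which Lott \cite{lott} had obtained these values as upper bounds.

The proof rests on two observations. Let $D$ be the horizontal part of the
exterior derivative, suitably normalised. The first is that, in a
representation, the usual block matrix of $d$ (see \cite{rumin}) is a column
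times a row. Reversing the order of the factors turns the Laplacian into
\[
T=(k+D^*D)(k+DD^*),
\]
acting on horizontal forms. The second is that $D^*D+DD^*$ is diagonal. Knowing
$DD^*$ on a subspace, we therefore get $D^*D$ by subtraction, and applying $D$
gives $DD^*$ one degree higher. Starting from a single $2\times2$ matrix, this
determines both factors of $T$ in all degrees.

Schubert's proof begins with the expanded formula for the Laplacian. It uses
two families of commuting operators and three comparisons with smaller
Heisenberg groups, and ends by diagonalising a $4\times4$ matrix.

The earlier work closest to ours is that of M\"uller, Peloso and Ricci
\cite{mpr}, who diagonalise the Laplacian as the first step of an $L^p$ theory.
Two ideas used here are theirs: to parametrise coclosed forms by horizontal
forms, and to generate horizontal forms by applying $\partial$ and
$\bar\partial$ alternately to $\ker\partial^*\cap\ker\bar\partial^*$. Indeed,
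$T$ is their conjugated Laplacian, taken in a representation. They analyse it
through the expanded Laplacian, the K\"ahler identities for the Lefschetz
operator and a commutation rule with that operator, treating three kinds of
subspace in turn.

There are recent computations of the same type on compact Sasakian manifolds.
Habib, Richardson and Wolak \cite{hrw} use K\"ahler identities to find
eigenvalues on forms which arise from eigenfunctions. Kitaoka \cite{kitaoka}
decomposes all forms into invariant subspaces by means of the Rumin complex and
the Lefschetz decomposition.

What we add, and have not seen elsewhere, is the product formula together with
the recursion for its factors. With them, the Laplacian is never expanded, and
the K\"ahler identities, the Lefschetz decomposition, the Rumin complex and the
$U(n)$ symmetry are all unnecessary. Theorem \ref{T:main} is derived from the
canonical commutation and anticommutation relations by finite-dimensional
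linear algebra.

\section{The Heisenberg group and its Novikov-Shubin invariants}

We keep the normalisations of \cite{schubert}. The Lie algebra $\mathfrak h$ of
$H^{2n+1}$ has an orthonormal basis $X_1,\dots,X_n,Y_1,\dots,Y_n,W$, whose only
non-zero brackets are $[X_j,Y_j]=W=-[Y_j,X_j]$. The group carries the
corresponding left-invariant metric. Put $Z_j=(X_j-iY_j)/\sqrt2$ and
$Z_{\bj}=(X_j+iY_j)/\sqrt2$, and let $\tau^j,\tau^{\bj},\tau^w$ be the
orthonormal coframe dual to $Z_j,Z_{\bj},W$. Then
\begin{equation}\label{E:d}
\begin{gathered}
df=\sum_{j}\bigl((Z_jf)\,\tau^j+(Z_{\bj}f)\,\tau^{\bj}\bigr)+(Wf)\,\tau^w,\\
d\tau^j=d\tau^{\bj}=0,\qquad d\tau^w=-i\sum_j\tau^j\wedge\tau^{\bj}.
\end{gathered}
\end{equation}

Give $\mathcal P=\mathbb C[z_1,\dots,z_n]$ the inner product in which the
monomials $z^\beta/\sqrt{\beta!}$ are orthonormal, so that multiplication by
$z_j$ is adjoint to $\partial_j=\partial/\partial z_j$. (These two operators
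are $a_j^*$ and $a_j$ in \cite{schubert}.) For $k>0$, the irreducible unitary
representation with parameter $k$ acts on the completion of $\mathcal P$ by
\begin{equation}\label{E:rep}
Z_j\mapsto -i\sqrt k\,z_j,\qquad Z_{\bj}\mapsto -i\sqrt k\,\partial_j,\qquad
W\mapsto -ik .
\end{equation}
Let $\Omega^p=\mathcal P\otimes\Lambda^p\mathfrak h^*_{\mathbb C}$. Inserting
\eqref{E:rep} in the exterior derivative gives
$d(k):\Omega^p\to\Omega^{p+1}$, and our object of study is
\[
\triangle_{p,n}(k)=d(k)^*d(k)+d(k)d(k)^*\quad\text{on }\Omega^p .
\]
Complex conjugation exchanges $k$ and $-k$, and the Hodge star exchanges $p$
and $2n+1-p$. Neither changes the eigenvalues or their multiplicities, so we
assume from now on that $k>0$ and $0\le p\le n$.

The following is used only in Section \ref{S:NS}. Let $\theta_p(t)$ be the von
Neumann trace of the heat operator on $p$-forms, relative to a lattice in
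$H^{2n+1}$. The Plancherel measure is a multiple of $|k|^n\,dk$
(see \cite{folland,lott}), so for some constant $c>0$,
\begin{equation}\label{E:theta}
\theta_p(t)=c\int_0^\infty \tr e^{-t\triangle_{p,n}(k)}\,k^n\,dk .
\end{equation}
The $p$th Novikov-Shubin invariant $\alpha_p$ is the exponent for which
$t^{\alpha_p}(\theta_p(t)-\theta_p(\infty))$ stays between two positive
constants as $t\to\infty$.

\section{A product formula for the Laplacian}

Let $E^q\subset\Omega^q$ consist of the horizontal forms, those not involving
$\tau^w$, and put $E^{-1}=0$. Writing $e(\tau)$ for exterior multiplication,
define operators on $E=\bigoplus_q E^q$ by
\[
A=\sum_j z_j\,e(\tau^j),\qquad B=\sum_j\partial_j\,e(\tau^{\bj}),\qquad D=A+B .
\]
Let $N$, $P$ and $Q$ multiply a monomial form by its degree in $z$, its number
of factors $\tau^j$ and its number of factors $\tau^{\bj}$ respectively. The
following standard relations are verified in the appendix:
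\begin{gather}
A^2=B^2=0,\qquad AB^*+B^*A=0=BA^*+A^*B,\label{E:zero}\\
AA^*+A^*A=N+n-P,\qquad BB^*+B^*B=N+Q,\label{E:box}\\
D^2=-\sum_j e(\tau^j)e(\tau^{\bj}).\label{E:D2}
\end{gather}

There are no questions of domain. The eigenspaces of $N-P+Q$, in $E$ or in
$\bigoplus_p\Omega^p$, are finite-dimensional and mutually orthogonal; we call
them \emph{blocks}. They are preserved by $A$, $B$, $d(k)$ and their adjoints.
In particular $\Omega^p$ is spanned by orthonormal eigenvectors of
$\triangle_{p,n}(k)$. So this operator is essentially self-adjoint, and its
closure has the same eigenvalues and multiplicities.

\begin{lemma}\label{L:product}
Let $T=(k+D^*D)(k+DD^*)$. Then $\triangle_{p,n}(k)$ on $\Omega^p$ is similar to
$T$ on $E^p\oplus E^{p-1}$.
\end{lemma}

\begin{proof}
Write $\xi+\tau^w\wedge\eta$, with $\xi$ and $\eta$ horizontal, as a column
with entries $\xi,\eta$. By \eqref{E:d}, \eqref{E:rep} and \eqref{E:D2},
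\[
i\,d(k)=\begin{pmatrix}\sqrt k\,D&-D^2\\ k&-\sqrt k\,D\end{pmatrix}=UV,
\qquad
U=\begin{pmatrix}D\\ \sqrt k\end{pmatrix},\quad
V=\begin{pmatrix}\sqrt k&-D\end{pmatrix}.
\]
Here $V:\Omega^q\to E^q$ and $U:E^q\to\Omega^{q+1}$. Clearly $U$ is injective
with image $\ker V$, and $T=(U^*U)(VV^*)$. The operator $VV^*=k+DD^*$ is
positive definite on each block, hence invertible. It follows that
\[
\Omega^p=V^*E^p\oplus\ker V=V^*E^p\oplus UVV^*E^{p-1},
\]
and that $V^*$ and $UVV^*$ are injective. Finally,
$\triangle_{p,n}(k)=V^*U^*UV+UVV^*U^*$, while $VU=0$ and $U^*V^*=0$. Therefore
\[
\triangle_{p,n}(k)\,V^*=V^*\,T,\qquad
\triangle_{p,n}(k)\,UVV^*=UVV^*\,T.\qedhere
\]
\end{proof}

\section{Invariant subspaces}

We now cover $E^q$ by subspaces of dimension at most two, and calculate $T$ on
each of them. The subspaces are those of \cite{mpr}, taken in a representation
and one generator at a time.

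\begin{definition}
For integers $0\le s\le n$ and $b\ge0$, let
\[
K^s_b=\{v\in E^s: A^*v=B^*v=0,\ (N+Q)v=bv\}.
\]
Given $v\in K^s_b$, put $M_0=\mathbb Cv$. For $\ell\ge1$, let
$M_\ell\subset E^{s+\ell}$ be the span of
\[
x_\ell=D^{\ell-1}Av=\cdots BAv,\qquad y_\ell=D^{\ell-1}Bv=\cdots ABv .
\]
The words on the right have $\ell$ letters, which alternate because
$A^2=B^2=0$. We write $M_\ell(v)$ when $v$ has to be named.
\end{definition}

\begin{lemma}\label{L:span}
For $q\le n$, the space $E^q$ is the sum of the $M_{q-s}(v)$ with
$0\le s\le q$, $b\ge0$ and $v\in K^s_b$.
\end{lemma}

\begin{proof}
In each block, $\ker A^*\cap\ker B^*$ is the orthogonal complement of the sum
of the images of $A$ and $B$. This kernel is preserved by $N+Q$, since $A^*$
lowers $N+Q$ by one and $B^*$ commutes with it. Thus
$E^q=\sum_bK^q_b+AE^{q-1}+BE^{q-1}$. By induction, $E^q$ is spanned by words in
$A$ and $B$ applied to elements of the $K^s_b$, and a word which does not
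alternate is zero.
\end{proof}

Fix a non-zero $v\in K^s_b$, and put
\[
m=n-s,\qquad a=b+m,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
As $(P+Q)v=sv$, relations \eqref{E:zero} and \eqref{E:box} give
\begin{equation}\label{E:start}
A^*x_1=av,\qquad B^*y_1=bv,\qquad B^*x_1=A^*y_1=0 .
\end{equation}
We say that an operator $R$ \emph{has matrix $C$ on $M_\ell$} if
$(Rx_\ell,Ry_\ell)=(x_\ell,y_\ell)\,C$. This makes sense, and respects sums and
products, even when $x_\ell$ and $y_\ell$ are dependent.

\begin{lemma}\label{L:matrices}
For $\ell\ge1$, the operators $DD^*$ and $D^*D$ have matrices $C_\ell$ and
$C_{\ell+1}$ respectively on $M_\ell$, where
\[
C_{2h+1}=\begin{pmatrix}a-h&b\\ a&b+h\end{pmatrix},\qquad
C_{2h}=\begin{pmatrix}b+h&-b\\ -a&a-h\end{pmatrix}.
\]
Both displayed matrices have determinant $h(m-h)$.
\end{lemma}

\begin{proof}
By \eqref{E:zero} and \eqref{E:box}, $DD^*+D^*D=2N+n-P+Q$. This operator acts
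on $v$ by $a+b$, and its eigenvalues are raised by one by $A$ and lowered by
one by $B$. So on $M_\ell$ it has matrix $S_\ell=a+b+J$ for odd $\ell$, and
$S_\ell=a+b$ for even $\ell$. By inspection, $S_\ell=C_\ell+C_{\ell+1}$.

Since $Dv=x_1+y_1$, equation \eqref{E:start} shows that $DD^*$ has matrix $C_1$
on $M_1$. Suppose that it has matrix $C_\ell$ on $M_\ell$. Subtracting from
$S_\ell$, we get
\[
(D^*Dx_\ell,D^*Dy_\ell)=(x_\ell,y_\ell)\,C_{\ell+1}.
\]
Applying $D$ to both sides shows that $DD^*$ has matrix $C_{\ell+1}$ on
$M_{\ell+1}$.
\end{proof}

The same matrices tell us which of our spaces and vectors vanish.

\begin{lemma}\label{L:nonzero}
\begin{enumerate}
\item Let $1\le\ell\le m$. If $b>0$, then $x_\ell$ and $y_\ell$ are
independent. If $b=0$, then $x_\ell\ne0$ and $y_\ell=0$.
\item $K^s_b=0$ if and only if $s=n$ and $b>0$. Moreover
$\dim K^s_0=\binom ns$.
\end{enumerate}
\end{lemma}

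\begin{proof}
By \eqref{E:start}, $x_1$ and $y_1$ are orthogonal, with squared norms
$a\norm v^2$ and $b\norm v^2$. This gives (1) for $\ell=1$. For $1\le\ell<m$ we
have $\det C_{\ell+1}\ne0$, so $D^*D$ maps $M_\ell$ onto itself and $D$ is
injective on $M_\ell$. Thus (1) follows by induction.

If $s<n$, then $K^s_b$ contains $z_n^b\,\tau^1\wedge\dots\wedge\tau^s$. If
$s=n$ and $b>0$, a non-zero $v$ would give a two-dimensional $M_1$ on which the
non-negative operator $D^*D$ has determinant $\det C_2=-1$, which is
impossible. Lastly, $K^s_0$ consists of all $s$-forms in $\tau^1,\dots,\tau^n$
with constant coefficients.
\end{proof}

Define $\mu$ and $\kappa>0$ by
\begin{equation}\label{E:kappa}
\mu=k^2+mk+2bk=\kappa(\kappa+m).
\end{equation}
Then $\kappa\ge k$, with equality exactly when $b=0$.

\begin{lemma}\label{L:eigen}
Let $0\le\ell\le m$. If $\ell=2h$, then $T$ acts on $M_\ell\neq0$ as the scalar
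\[
\lambda_0=(\kappa+h)(\kappa+m-h).
\]
If $\ell=2h+1$ and $b>0$, then $T$ has on $M_\ell$ the two distinct eigenvalues
\[
\lambda_+=(\kappa+h+1)(\kappa+m-h),\qquad
\lambda_-=(\kappa+h)(\kappa+m-h-1).
\]
If $\ell=2h+1$ and $b=0$, then $M_\ell$ is a line on which $T=\lambda_+$.
\end{lemma}

\begin{proof}
We have $D^*v=0$ and $D^*Dv=(a+b)v$, so $Tv=\mu v$. This settles $\ell=0$. For
$\ell\ge1$, the operator $T$ has matrix $(k+C_{\ell+1})(k+C_\ell)$. Put
$G=k+C_{2h+1}$ and let $\adj G$ be its adjugate. Then
\[
k+C_{2h}=\adj G,\qquad k+C_{2h+2}=\adj G+J,\qquad
\det G=\mu+h(m-h)=\lambda_0 .
\]
So $T$ has matrix $\lambda_0$ if $\ell=2h$, and $\lambda_0+JG$ if $\ell=2h+1$.
The matrix $JG$ has trace $m-2h$ and determinant $-\lambda_0$, so its
eigenvalues are $\kappa+m-h$ and $-(\kappa+h)$. Adding $\lambda_0$ gives
$\lambda_\pm$. By Lemma \ref{L:nonzero}(1), both occur if $b>0$. If $b=0$, then
$y_\ell=0$, and $T$ acts on $x_\ell\neq0$ by the upper left entry
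$\lambda_0+k+m-h=\lambda_+$.
\end{proof}

\section{The eigenvalues of the Laplacian in a representation}

\begin{theorem}\label{T:main}
Let $k>0$ and $0\le p\le n$. The eigenvalues of $\triangle_{p,n}(k)$ are
exactly the following numbers, where $g\ge1$ and $1\le r\le p$ are integers and
$m=n-p+r$:
\begin{align}
&k^2+(n-p)k+2k(g-1)\qquad(\text{with $g=1$ only, if $p=n$}),\label{E:a}\\
&k^2+(m+1)k+\fl{\tfrac{r+1}2}\left(n-p+\fl{\tfrac r2}+1\right),\label{E:b}\\
&k^2+mk+2k(g-1)+\fl{\tfrac r2}\left(n-p+\fl{\tfrac{r+1}2}\right),\label{E:c}\\
&k^2+mk+2kg+\tfrac m2+\fl{\tfrac{r-1}2}\left(n-p+\fl{\tfrac r2}\right)
\label{E:e}\\
&\hspace{3cm}\pm\bigl(\tfrac14m^2+k^2+mk+2kg\bigr)^{1/2}.\notag
\end{align}
The smallest of them is $k^2+(n-p)k$, and it has multiplicity $\binom np$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:product} we may work with $T$ on $E^p\oplus E^{p-1}$. By Lemma
\ref{L:span}, this space is the sum of the spaces
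\[
M_r(v)\subset E^p\quad\text{and, when $r\ge1$,}\quad
M_{r-1}(v)\subset E^{p-1},
\]
where $0\le r\le p$, $b\ge0$ and $v\in K^{p-r}_b$. For such a $v$ we have
$m=n-p+r\ge r$, so Lemma \ref{L:eigen} diagonalises $T$ on each summand. Every
eigenspace of $T$ is therefore the sum of the corresponding eigenspaces in the
summands. By Lemma \ref{L:nonzero}(2), a non-zero $v$ exists for all $r$ and
$b$, except when $p=n$, $r=0$ and $b>0$.

The even one of the indices $r,r-1$ is $2h$ with $h=\fl{r/2}$, and then
$m-h=n-p+\fl{(r+1)/2}$. It contributes $\lambda_0=\mu+h(m-h)$. With $g=b+1$,
this is \eqref{E:a} for $r=0$ and \eqref{E:c} for $r\ge1$.

For $r\ge1$, the odd index is $2h+1$ with $h=\fl{(r-1)/2}$, and then
$m-h-1=n-p+\fl{r/2}$. If $b=0$, it contributes
$\lambda_+=k^2+(m+1)k+(h+1)(m-h)$, which is \eqref{E:b}. If $b>0$, it
contributes
\[
\lambda_\pm=\mu+\tfrac m2+h(m-h-1)\pm\bigl(\kappa+\tfrac m2\bigr).
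\]
Since $(\kappa+\frac m2)^2=\frac14m^2+\mu$, this is \eqref{E:e} with $g=b$.

Finally, each eigenvalue on $M_\ell\subset E^q$ has the form $u(u+n-q)$,
because $m-\ell=n-q$. Here $u=\kappa+h$ for $\lambda_0$ and $\lambda_-$, and
$u=\kappa+h+1$ for $\lambda_+$. As $u\ge k$ and $q\le p$, the eigenvalue is at
least $k(k+n-p)$, with equality exactly when $q=p$ and $u=k$. Now $u=k$ forces
$b=h=0$ and excludes $\lambda_+$, while $b=0$ excludes $\lambda_-$. So equality
holds exactly when $b=\ell=0$ and $q=p$. The lowest eigenspace of $T$ is thus
$K^p_0$, which has dimension $\binom np$.
\end{proof}

\begin{remark}\label{R:middle}
The list in \cite{schubert} allows every $g\ge1$ in \eqref{E:a}, also when
$p=n$. It then contains all the eigenvalues, but also numbers which need not be
eigenvalues. For example, when $n=p=k=1$ the eigenvalues below $4$ are $1$, $2$
and $(9-\sqrt{17})/2$, whereas $g=2$ in \eqref{E:a} would give $3$. The lowest
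eigenvalue and the Novikov-Shubin invariants are not affected.
\end{remark}

\section{The values of the Novikov-Shubin invariants}\label{S:NS}

Infinitely many eigenvalues tend to zero with $k$, so we estimate all of them
together, rather than the lowest alone. (For an approach to these invariants
which avoids the spectrum, see \cite{rumin99}.)

\begin{corollary}\label{C:NS}
The invariant $\alpha_p(H^{2n+1})$ equals $\frac12(n+1)$ for $p=n,n+1$, and
$n+1$ for all other $p$ between $0$ and $2n+1$.
\end{corollary}

\begin{proof}
We may assume that $p\le n$. Keeping only the lowest eigenvalue in
\eqref{E:theta},
\[
\theta_p(t)\ge c\int_0^\infty e^{-tk(k+n-p)}k^n\,dk .
\]

For the upper bound, it is enough in the last proof to let $v$ run through a
basis of each $K^s_b$, since $x_\ell$ and $y_\ell$ are linear in $v$. Counting
monomials gives $\dim K^s_b\le4^n(b+1)^{n-1}$. Each $v$ contributes at most
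four eigenvalues, counted with multiplicity, and all are at least
$\kappa(\kappa+n-p)$. Moreover $\kappa(\kappa+n)\ge(b+1)k$: this follows from
\eqref{E:kappa} if $b\ge1$, and from $\kappa=k$ if $b=0$. In the terms of
\eqref{E:theta} belonging to a given $b$, substitute $k=x(x+n)/(b+1)$. Then
$\kappa\ge x$, and for some constant $c'$,
\[
\theta_p(t)\le c'\sum_{b\ge0}\frac1{(b+1)^2}
\int_0^\infty e^{-tx(x+n-p)}\,x^n(x+n)^n(2x+n)\,dx .
\]
As $t\to\infty$, both bounds have exact order $t^{-(n+1)}$ if $p<n$, and
$t^{-(n+1)/2}$ if $p=n$. This is seen by rescaling the variable by $t$ or
$\sqrt t$ respectively, and using dominated convergence.
\end{proof}

\appendix

\section{The anticommutation relations}

Put $e_j=e(\tau^j)$ and $f_j=e(\tau^{\bj})$, and write $\{\cdot,\cdot\}$ for
the anticommutator. Any two of the operators $e_j,f_j,e_j^*,f_j^*$
($1\le j\le n$) anticommute, except that $\{e_j,e_j^*\}=\{f_j,f_j^*\}=1$. They
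commute with all $z_l$ and $\partial_l$, and
$\partial_lz_j=z_j\partial_l+\delta_{jl}$. We have $A^*=\sum\partial_je_j^*$
and $B^*=\sum z_jf_j^*$.

The $z_j$ commute with one another, as do the $\partial_j$, and this gives
\eqref{E:zero}. Relations \eqref{E:box} and \eqref{E:D2} follow from
\begin{align*}
\{A,A^*\}&=\sum_{j,l}z_j\partial_l\,\{e_j,e_l^*\}+\sum_je_j^*e_j=N+n-P,\\
\{B,B^*\}&=\sum_{j,l}z_j\partial_l\,\{f_j^*,f_l\}+\sum_jf_jf_j^*=N+Q,\\
D^2=\{A,B\}&=\sum_{j,l}z_j\partial_l\,\{e_j,f_l\}+\sum_jf_je_j=-\sum_je_jf_j .
\end{align*}

\end{document}
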